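\documentclass[11pt]{article}
\usepackage{hyperref, amsfonts, amsthm, amsmath, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the maximum density of graphs with a good edge-labelling: \\ exact values and the sharp error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-labelling of a simple graph is good if no two nondecreasing paths have the same first vertex and the same last vertex. Let $\gamma(n)$ be the largest number of edges of an $n$-vertex graph with such a labelling. For $2^k\le n<2^{k+1}$ put $U(n)=(k-1)n/2+n^2/2^{k+1}$, and let $d$ be the distance from $n$ to the nearest power of two. We prove that
$$0\le U(n)-\gamma(n)=O\big(n/(d+\sqrt n)\big),$$
so $\gamma(n)$ is determined up to an additive constant whenever $d=\Omega(n)$. We also prove that $\gamma(n)=\lfloor U(n)\rfloor$ whenever $n$ is divisible by a power of two exceeding a constant times $n/d$, which happens for a positive proportion of all $n$. The error term and the divisibility condition are both best possible up to constant factors.
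\end{abstract}

\section{Introduction}
Label the edges of a simple graph with real numbers. The labelling is \emph{good} if no two distinct nondecreasing paths have the same first vertex and the same last vertex, and a graph is \emph{good} if it has such a labelling. Bermond, Cosnard and P\'erennes~\cite{origin} arrived at these labellings through a problem on wavelength assignment. They are also studied as gossip schemes without duplicate transmissions~\cite{seress} and as two-path-free temporal graphs~\cite{temporal}.

Write $\gamma(n)$ for the largest size of a good graph of order $n$. All logarithms are to base~$2$. Ara\'ujo, Cohen, Giroire and Havet~\cite{gn} placed $\gamma(n)$ between $\Omega(n\log n)$ and $O(n^{3/2})$. Mehrabian~\cite{abbas} proved the bound $n^{1+o(1)}$ for nearly regular good graphs. Mehrabian, Mitsche and Pra{\l}at~\cite{mmp} then showed that
$$\frac n2\log\frac{3n}4\le b(n)\le\gamma(n)\le\frac n2\log n,$$
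where $b(n)$ is the total number of ones in the binary expansions of $0,\dots,n-1$. This settles the case where $n$ is a power of two, and leaves a gap of order $n$ in general. They asked for the second-order term, and whether $\gamma(n)=b(n)$. Klein~\cite{klein} recently answered the latter question by showing that $\gamma(10)=16>b(10)$.

Throughout, let $N=2^k\le n<2N$, and put
$$d=\min\{n-N,\,2N-n\},\qquad U(n)=\frac{(k-1)n}{2}+\frac{n^2}{2N},\qquad \delta(n)=U(n)-\gamma(n).$$
The inequality $\delta(n)\ge0$ is contained in the proof in~\cite{mmp}: it appears there for even $n$, and their doubling argument extends it to odd $n$. Our main result, Theorem~\ref{thm:main}, states that
$$\delta(n)=O\left(\frac{n}{d+\sqrt n}\right)$$
for all $n$, and that
$$\gamma(n)=\lfloor U(n)\rfloor$$
if $n$ is divisible by a power of two $L$ with $160N/d\le L\le\sqrt{N/2}$. For example, once $N\ge2^{21}$, this is the exact value for every multiple of $1024$ between $7N/6$ and $11N/6$. The extremal graphs that we construct have all degrees equal to $k$ or $k+1$, so the formula also solves the nearly regular problem of~\cite{abbas} for these $n$.

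It is natural to hope that $\gamma(n)=\lfloor U(n)\rfloor$ for all large $n$, or at least that $\delta(n)$ is bounded. We disprove both statements. Theorem~\ref{thm:defect} shows that if $L$ is a power of two and $L\le N/(32d)$, then $\delta(n)$ is at least a constant times the distance from $n$ to the nearest multiple of $L$. As a corollary, the proportion of $n\in[N,2N)$ with $\delta(n)\ge s$ is $\Theta(1/s)$ for all $s$ from $1$ up to a constant times $\sqrt N$. We do not obtain an exact formula for every $n$, and we have not optimized the constants.

\section{The Proofs}
Consider a sequence of edges on a fixed vertex set. A walk, possibly of length zero, is \emph{increasing} if the positions of its edges in the sequence strictly increase. The sequence is \emph{good} if for all vertices $x$ and $y$, not necessarily distinct, there is at most one increasing walk from $x$ to $y$. A good sequence repeats no edge, and the positions form a good labelling. Conversely, take a good labelling and sort the edges by label, breaking ties arbitrarily. As observed in~\cite{abbas}, a nondecreasing cycle $v_0v_1\dots v_jv_0$ would give two nondecreasing paths from $v_0$ to $v_j$. So every increasing walk is a path, and the sequence is good. Hence $\gamma(n)$ is the greatest length of a good sequence on $n$ vertices.

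Fix a good sequence on $n$ vertices. The edges at a vertex $v$ cut time into $\deg(v)+1$ \emph{segments} of $v$. An edge $uv$ ends two segments and starts two segments, one at each of $u$ and $v$. A \emph{step} goes from either of the former to either of the latter, and a \emph{route} is a succession of steps. Routes from the first segment of $x$ to the last segment of $y$ correspond bijectively to increasing walks from $x$ to $y$. Every route extends to one of this kind, so there is at most one route from any segment to any other.

For a segment $w$, let $S(w)$ be the set of vertices $x$ whose first segment has a route to $w$, and let $h(x,w)$ be the number of steps in that route. Define $T(w)$ and $h(w,y)$ in the same way, using routes from $w$ to last segments. Induction forwards and backwards in time gives
\begin{equation}\label{eq:kraft}
\sum_{x\in S(w)}2^{-h(x,w)}=\sum_{y\in T(w)}2^{-h(w,y)}=1.
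\end{equation}
Put $\mu(x,y)=2N\cdot2^{-h}$ if there is a route with $h$ steps from the first segment of $x$ to the last segment of $y$, and $\mu(x,y)=0$ if there is no such route. By~\eqref{eq:kraft}, every row and column of the matrix $\mu$ has sum $2N$. Let $\varphi(z)=z\log z-2z+2$, with $\varphi(0)=2$.

\begin{lemma}\label{lem:identity}
For a good sequence of $e$ edges on $n$ vertices,
$$\sum_{x,y}\varphi(\mu(x,y))=4N\,(U(n)-e).$$
In particular, $\delta(n)\ge0$.
\end{lemma}
\begin{proof}
Give a route with $h$ steps from a first segment to a last segment the weight $2^{-h}$. By~\eqref{eq:kraft}, the routes through any one segment have total weight $1$. Each step enters one of the $2e$ segments that are started by an edge, so
$$\sum_{\mu(x,y)>0}\frac{\mu(x,y)}{2N}\log\frac{2N}{\mu(x,y)}=2e.$$
Since the entries of $\mu$ add up to $2Nn$, this rearranges to the stated identity. The function $\varphi$ is convex and vanishes at $1$ and $2$. No entry of $\mu$ lies strictly between $1$ and $2$, so all terms are nonnegative.
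\end{proof}

We shall construct good sequences from packings of rectangles. A \emph{family} is a finite multiset of sets. A \emph{split} replaces two copies of a set $S$ by two disjoint sets of size $|S|/2$ whose union is $S$. A family \emph{reduces to} any family obtained from it by splits, and is \emph{reducible} if it reduces to a family of singletons. A union of reducible families is reducible. A set of size $2^i$, taken a multiple of $2^i$ times, forms a reducible family. The \emph{load} of an element $x$ is $\sum_{S\ni x}1/|S|$. Splits preserve loads, so in a reducible family the load of $x$ is the final number of copies of $\{x\}$.

Suppose that a reducible family $(S_v)_{v\in V}$ is indexed by vertices. Carry out the splits. When the sets held by $u$ and $v$ are split, give one half to each and record the edge $uv$. At the end, $v$ holds a singleton $\{f(v)\}$. Now read the recorded edges in reverse order. By induction on the number of splits, this sequence has the following property:
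\begin{equation}\label{eq:reach}
\text{the number of increasing walks from $f^{-1}(x)$ to $v$ is }
\begin{cases}1&\text{if }x\in S_v,\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, $v$ lies in exactly $\log|S_v|$ of the edges.

As an example, we recover the graphs of Kn\"odel~\cite{knodel}. Let $L\ge2$ be a power of two and let $t\ge L$ be even. In $\mathbb Z_t$, take two copies of each cyclic interval of length $L$ that starts at an even position. Splitting every pair gives the same family with $L/2$ in place of $L$, until finally each singleton occurs once. By~\eqref{eq:reach} we obtain a good $(\log L)$-regular graph on $t$ vertices. Adding an isolated vertex when needed, we get
\begin{equation}\label{eq:knodel}
\gamma(t)\ge\lfloor t/2\rfloor\log L\qquad\text{for all }t\ge L.
\end{equation}

Let $D=2^p$, and let $X$ and $Y$ be finite sets of \emph{rows} and \emph{columns}. A \emph{$D$-tile} is a product $S\times T\subseteq X\times Y$ of arbitrary subsets with $|S||T|\in\{D/2,D\}$. We call $S$ its \emph{row side} and $T$ its \emph{column side}. A \emph{$D$-packing} is a set of pairwise disjoint $D$-tiles. It is \emph{admissible} if the family of row sides and the family of column sides are both reducible. The load of a row or column refers to the corresponding family. The row loads add up to the number of tiles, and so do the column loads.

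\begin{lemma}\label{lem:graph}
Suppose that an admissible $D$-packing has $n$ tiles, covers $a$ cells, and has positive loads $t(\cdot)$. Then
$$\gamma(n)\ge\Big(\frac p2-1\Big)n+\frac aD+\sum_{x\in X}\gamma(t(x))+\sum_{y\in Y}\gamma(t(y)).$$
\end{lemma}
\begin{proof}
Take one vertex $v$ for each tile $S_v\times T_v$. The row sides give a map $f$ and a sequence $\mathcal E$ satisfying~\eqref{eq:reach}. The column sides likewise give a map $f'$ and a sequence, whose reverse we call $\mathcal E'$. In the concatenation $\mathcal E\mathcal E'$, the number of increasing walks from $f^{-1}(x)$ to $f'^{-1}(y)$ is the number of $v$ with $(x,y)\in S_v\times T_v$. This is at most one.

Before $\mathcal E$, put a longest good sequence on each set $f^{-1}(x)$; this set has $t(x)$ vertices. After $\mathcal E'$, do the same on each set $f'^{-1}(y)$. The part in $\mathcal E\mathcal E'$ of an increasing walk from $u$ to $v$ is determined by $f(u)$ and $f'(v)$, and this part determines the other two. So the whole sequence is good.

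If $z$ tiles have area $D/2$, then $\mathcal E\mathcal E'$ has $\frac12\sum_v\log(|S_v||T_v|)=(pn-z)/2$ edges. Since $a=Dn-Dz/2$, this equals $(p/2-1)n+a/D$.
\end{proof}

\begin{lemma}\label{lem:strip}
Let $|P|=E\ge2$ be a power of two, and let $e:Q\to\{1,2\}$ have sum $\beta E$, where $\beta$ is an integer. Then $P\times Q$ is covered exactly by an admissible $E$-packing with $\beta E$ tiles, in which every $x\in P$ has load $\beta$ and every $y\in Q$ has load $e(y)$.
\end{lemma}
\begin{proof}
Divide $P$ into halves $P'$ and $P''$. Use the tile $P\times\{y\}$ if $e(y)=1$, and the tiles $P'\times\{y\}$ and $P''\times\{y\}$ if $e(y)=2$. The number of copies of $P$ is even. After splitting them we have $\beta E/2$ copies of each of $P'$ and $P''$, which is a reducible family.
\end{proof}

The next lemma is the main step. Lemma~\ref{lem:strip} handles rectangles with one side divisible by $D$. We now handle squares with arbitrary side, and lose fewer than $D$ cells. The proof treats the binary digits of the side one at a time, with a carry as in long multiplication. Each row takes part in at most two consecutive stages of this carrying.

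\begin{lemma}\label{lem:core}
Let $D=2^p\ge4$, let $32D\le c<34D$, and let $\tau$ be any integer. A $c\times c$ array has an admissible $D$-packing that leaves fewer than $D$ cells uncovered and whose number of tiles is congruent to $\tau$ modulo $D$.
\end{lemma}
\begin{proof}
Let $X$ be the set of rows, number the columns $0,\dots,c-1$, and put $D_i=D/2^i$. An \emph{$i$-interval} is a set of $2^i$ consecutive columns starting at a multiple of $2^i$. Let $Y_0$ consist of the first $30D$ columns and $Y_1$ of the others, so $|Y_1|\ge2D$. Divide $Y_0$ into $15$ consecutive \emph{slots} of length $2D$.

For $0\le i<p$, an \emph{$i$-block} is a product $A\times J$ with these properties:
\begin{itemize}
\item $J$ is a union of $i$-intervals, and $J\subseteq Y_0$ if $i\ge1$;
\item both $|A|$ and $|J|/2^i$ are at least $D_i/2$, and one of them is divisible by $D_i$.
\end{itemize}
Every $i$-block can be covered exactly by an even number of disjoint $D$-tiles, so that the row sides are reducible and the column sides reduce to $i$-intervals. To see this, regard each $i$-interval as a single column, divide the divisible side into sets of size $D_i$, and apply Lemma~\ref{lem:strip} or its transpose with $E=D_i$. A suitable function $e$ exists because $[u,2u]$ contains a multiple of $D_i$ whenever $u\ge D_i/2$. All blocks below are tiled in this way, and empty products are ignored.

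\medskip\noindent\emph{Step 1: choosing sets of rows.}
Let $\varepsilon\in\{0,1\}$ be the parity of $\tau$. Let $q$ be the remainder of $c$ modulo $D$, and put $q_i=2^i\lfloor q/2^i\rfloor$, so $q_0=q$ and $q_p=0$. Each set of rows that we choose is disjoint from those chosen earlier.

Choose $R$ with $0\le|R|<D$, and $Z_0,W_0$ with sizes in $[D,2D)$, such that
$$|R|\equiv c^2+\varepsilon pD/2,\qquad|Z_0|\equiv c,\qquad|W_0|\equiv-|R|\pmod D.$$
For $0\le i<p$ choose $O_i$ of size $\varepsilon D_i/2$. We shall maintain the congruence
\begin{equation}\label{eq:carry}
q_i|Z_i|+2^i|W_i|+\varepsilon(p-i)D/2\equiv0\pmod D,
\end{equation}
which holds for $i=0$. Suppose that it holds for some $i<p$. Put $V_i=W_i\cup O_i$ if $q_i=q_{i+1}$, and $V_i=W_i\cup O_i\cup Z_i$ otherwise. Then
\begin{equation}\label{eq:carry2}
q_{i+1}|Z_i|+2^i|V_i|+\varepsilon(p-i-1)D/2\equiv0\pmod D.
\end{equation}
The first and third terms are divisible by $2^{i+1}$, the third being zero when $i=p-1$. Hence $|V_i|$ is even. Choose five sets $F_i,F_i',G_i,W_{i+1},Z_{i+1}$ with sizes in $[D_i,2D_i)$ such that, modulo $D_i$,
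$$|F_i|\equiv|F_i'|\equiv-\frac{|V_i|}2,\qquad|W_{i+1}|\equiv\frac{|V_i|}2,\qquad|G_i|\equiv-|Z_i|,\qquad|Z_{i+1}|\equiv|Z_i|.$$
Now~\eqref{eq:carry2} gives~\eqref{eq:carry} for $i+1$.

Finally, choose $R'$ of size $D$, and for $1\le i<p$ choose $P_i$ and $P_i'$ of size $D_i$. There are enough rows, since we have used fewer than $6D+D+20D+2D=29D$.

\medskip\noindent\emph{Step 2: the carries.}
A \emph{bar} $(A,r)$ in a given slot is the product of $A$ with the initial segment of that slot whose length lies in $[D,2D)$ and is congruent to $r$ modulo $D$. For each $0\le i<p$ place the five bars
\begin{gather*}
(V_i\cup F_i\cup F_i',\,2^i),\qquad(F_i\cup W_{i+1},\,-2^i),\qquad(F_i'\cup W_{i+1},\,-2^i),\\
(Z_i\cup G_i,\,q_{i+1}),\qquad(G_i\cup Z_{i+1},\,-q_{i+1})
\end{gather*}
in five different slots. Each of them is an $i$-block, by the choices in Step~1.

If $\varepsilon=1$, take also the first $D-2^i$ columns of a sixth slot. Divide them into $D_{i+1}-1$ many $(i+1)$-intervals followed by one $i$-interval, and use the products of $O_i$ with these intervals as tiles. Their areas are $D$ and $D/2$. There are exactly $|O_i|$ of them, so their row sides are reducible. We call these the \emph{odd tiles}.

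Use slots $1$--$6$ when $i$ is even and slots $7$--$12$ when $i$ is odd. No row is involved for two values of $i$ of the same parity, so all these pieces are disjoint. In slot $13$ place the bar $(R\cup W_0,-1)$, which is a $0$-block. Next to it lie $|R|$ cells of $R$ in the last column of slot $13$. These are the only cells that we leave uncovered. Also use the $0$-block $(X\setminus Z_0)\times Y_1$.

\medskip\noindent\emph{Step 3: completing the rows.}
We count modulo $D$ the columns covered so far. A row of $Z_0$ has $q_1+(q_0-q_1)\equiv c$ covered columns. For the other sets, the numbers of covered columns in $Y_0$ are congruent to the following values:
$$\begin{array}{ll}
W_0: & -1+1,\\
F_i,\ F_i',\ O_i: & 2^i-2^i,\\
G_i: & q_{i+1}-q_{i+1},\\
W_j\ \ (0<j<p): & -2^{j-1}-2^{j-1}+2^j,\\
Z_j\ \ (0<j<p): & -q_j+q_{j+1}+(q_j-q_{j+1}),\\
W_p: & -2^p,\\
Z_p: & -q_p.
\end{array}$$
All these values are $0$ modulo $D$. So in each of these sets, including $Z_0$, the number of uncovered columns is a multiple of $D$. It is positive, since slots $14$ and $15$ are unused. Therefore the uncovered parts of $Z_0$ and $W_0$ are $0$-blocks, and the uncovered parts of $F_i,F_i',G_i,O_i,W_{i+1},Z_{i+1}$ are $i$-blocks. Tile them all.

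Fix a $p$-interval $I\subseteq Y_0$. Tile each of the following as a $(p-1)$-block: the product of $R$ with the slots other than slot $13$; the product $R'\times(Y_0\setminus I)$; and the product with $Y_0$ of all rows not chosen in Step~1. It remains to cover $R'\times I$ and the sets $(P_i\cup P_i')\times Y_0$.

\medskip\noindent\emph{Step 4: the number of tiles.}
In Step~5 we shall use exactly $90D_i$ tiles for $(P_i\cup P_i')\times Y_0$. Each block has an even number of tiles, and there are $\varepsilon(D-1)$ odd tiles. So the number of tiles outside $R'\times I$ will have the parity of $\tau$.

Cover $u$ rows of $R'\times I$ by one tile each. Cover every other row by two tiles, whose column sides are the two $(p-1)$-intervals in $I$. This takes $2D-u$ tiles. Choose an even $u\in[0,D)$ that makes the total congruent to $\tau$ modulo $D$.

\medskip\noindent\emph{Step 5: reducing the column sides.}
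The column sides used so far reduce to a family of intervals in which, for every $j\ge1$, the $j$-intervals lie in $Y_0$ and their number is even. For the blocks and for $R'\times I$ this is clear. The odd tiles contribute $\varepsilon(1+D_j-1)$ many $j$-intervals for $1\le j<p$, and no $p$-interval. The only $p$-intervals are $u$ copies of $I$, and we split them.

We now remove the $i$-intervals for $i=p-1,\dots,1$ in turn, preserving the property just stated. There are $30D_i$ different $i$-intervals in $Y_0$, and an even number of them have odd multiplicity in the current family. So we can find two sets $\mathcal A,\mathcal A'$, each consisting of $15D_i$ of these intervals, whose symmetric difference is the set of those with odd multiplicity. For each $i$-interval $J\subseteq Y_0$, use $P_i\times J$ as one tile if $J\in\mathcal A$. Otherwise use two tiles, obtained by cutting $J$ into two $(i-1)$-intervals. Do the same with $P_i'$ and $\mathcal A'$.

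Each of $P_i$ and $P_i'$ is now the row side of $45D_i$ tiles, so the new row sides are reducible. Every $i$-interval has even multiplicity, and we split them all into $(i-1)$-intervals. Altogether we have added an even number of $(i-1)$-intervals, so the property is preserved. After the case $i=1$ only singletons remain, and the packing is admissible.
\end{proof}

We next extend the small square to a large one, and prescribe all the loads.

\begin{lemma}\label{lem:square}
Let $D\ge4$ be a power of two, let $m$ and $n$ be positive integers, and suppose that $\lambda=n/m$ satisfies
\begin{equation}\label{eq:range}
\frac mD+80\le\lambda\le\frac{2m}D-80.
\end{equation}
Assign to each row and column of an $m\times m$ array an integer $t(\cdot)\in[\lambda-2,\lambda+2]$, so that the row values and the column values each have sum $n$. Then there is an admissible $D$-packing with loads $t$ that leaves fewer than $D$ cells uncovered.
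\end{lemma}
\begin{proof}
By~\eqref{eq:range}, $m\ge160D$. Write $m=c+2gD$ with $32D\le c<34D$. Then
\begin{equation}\label{eq:g}
2g+112\le\lambda\le4g-12.
\end{equation}
For a function such as $t$, we write $t(A)$ for its sum over a set $A$. Partition the rows into $K,X_1,X_2$ and the columns into $K',Y_1,Y_2$, of sizes $c,gD,gD$ in each case. By sorting according to $t$ and distributing alternately, we may ensure that $|t(X_1)-t(X_2)|\le4$ and $|t(Y_1)-t(Y_2)|\le4$. The array is the disjoint union of $K\times K'$ and the four \emph{arms}
$$(K\cup X_1)\times Y_1,\quad(K\cup X_2)\times Y_2,\quad X_1\times(K'\cup Y_2),\quad X_2\times(K'\cup Y_1).$$
Each arm has a \emph{short side} of size $gD$ and a \emph{long side} of size $c+gD$.

Pack $K\times K'$ by Lemma~\ref{lem:core}, using $\tau$ tiles with $\tau\equiv n\pmod D$. A tile $S\times T$ contributes $1/|S|\le2|T|/D$ to the load of each of its rows. So the loads $t_0$ of this packing are at most $2c/D<68$, and $\tau\le68c\le\lambda c$.

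We now decide the loads in the arms. Divide each of $X_1,X_2,Y_1,Y_2$ into $g$ groups of size $D$. Give the $4g$ groups integer values $\beta$ that differ by at most one and have sum $(n-\tau)/D$, spreading the larger values as evenly as possible among the four sets. Their mean is
$$\frac{n-\tau}{4gD}=\frac\lambda2+\frac{\lambda c-\tau}{4gD}\in\Big[\frac\lambda2,\frac\lambda2+34\Big].$$
For a row or column $z$ in a group, let $\beta(z)$ be the value of that group. We require $z$ to have load $\beta(z)$ in the arm where it is on the short side, and load $t(z)-\beta(z)$ in the arm where it is on the long side. The latter number lies in $[\lambda/2-37,\lambda/2+3]$.

For $x\in K$ we must divide $r(x)=t(x)-t_0(x)\in[\lambda-70,\lambda+2]$ between the first two arms. The two sides of the $i$th arm have the same total load precisely when the rows of $K$ contribute
$$s_i=\beta(Y_i)+\beta(X_i)-t(X_i).$$
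We have $s_1+s_2=(n-\tau)-(n-t(K))=r(K)$ and $|s_1-s_2|\le2D+4\le2c$. The numbers $r(x)/2+(s_1-s_2)/(2c)$, for $x\in K$, have sum $s_1$. Round each of them up or down, preserving the sum, and use the results as the loads in the first arm. Put the remainders in the second arm. All these loads are within $2$ of $r(x)/2$, so they too lie in $[\lambda/2-37,\lambda/2+3]$. Treat the columns of $K'$ in the same way.

Consider any one arm. Let $\beta_1,\dots,\beta_g$ be the values of the groups on its short side, with mean $\bar\beta$. Let $Q$ be its long side, with required loads $\ell(z)$. We have arranged that $\ell(Q)=gD\bar\beta$, and~\eqref{eq:g} gives $g+1\le\ell(z)\le2g-1$. The numbers
$$e_j(z)=\frac{\ell(z)}g+\frac{D(\beta_j-\bar\beta)}{|Q|}\qquad(1\le j\le g,\ z\in Q)$$
lie in $[1,2]$, since the second term has absolute value at most $1/g$. They satisfy $\sum_je_j(z)=\ell(z)$ and $\sum_ze_j(z)=D\beta_j$. The incidence matrix of a bipartite graph is totally unimodular (see~\cite[Chapter~19]{schrijver}), so these equations also have a solution with all $e_j(z)\in\{1,2\}$. Apply Lemma~\ref{lem:strip} to the $j$th group and $Q$, using this solution, for every $j$. This covers the arm and gives the required loads.
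\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For all $n$ we have $0\le\delta(n)=O\big(n/(d+\sqrt n)\big)$.
\item[(b)] If $n$ is divisible by a power of two $L$ with $Ld\ge160N$ and $2L^2\le N$, then
$$\gamma(n)=\left\lfloor\frac{(k-1)n}2+\frac{n^2}{2^{k+1}}\right\rfloor,$$
and this value is attained by a graph whose degrees all lie in $\{k,k+1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:identity} gives $\delta(n)\ge0$. Whenever a power of two $L$ with $2L^2\le N$ has been chosen, we put $D=2^p=2N/L^2\ge4$, so that $p+2\log L=k+1$.

For (b), take $m=n/L$, so $\lambda=L$. Then
$$\frac mD=\frac{nL}{2N}\le L-\frac{Ld}{2N}\le L-80,\qquad\frac{2m}D=\frac{nL}N\ge L+\frac{Ld}N\ge L+160.$$
Apply Lemma~\ref{lem:square} with all loads equal to $L$, and then Lemma~\ref{lem:graph}, using $(\log L)$-regular good graphs on the sets of $L$ vertices. The resulting graph has more than
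$$\Big(\frac p2-1\Big)n+\frac{m^2}D-1+n\log L=U(n)-1$$
edges, so $\gamma(n)=\lfloor U(n)\rfloor$. The vertex of the tile $S\times T$ has degree $2\log L+\log(|S||T|)$, which is $k$ or $k+1$.

For (a), suppose that $L\ge2$ and $m$ have been chosen so that~\eqref{eq:range} holds and $\lambda\ge L$. Put $\ell=2\lfloor\lambda/2\rfloor\ge L$. Choose row loads in $\{\ell,\ell+1,\ell+2\}$ with sum $n$ and with at most one odd value, and choose the column loads likewise. Lemmas~\ref{lem:square} and~\ref{lem:graph}, together with~\eqref{eq:knodel}, give
$$\gamma(n)>\Big(\frac p2-1\Big)n+\frac{m^2}D-1+(n-1)\log L=U(n)-\frac{n^2-(Lm)^2}{2N}-\log L-1.$$
Hence
\begin{equation}\label{eq:general}
\delta(n)<2(n-Lm)+\log L+1.
\end{equation}

If $d\ge600\sqrt N$, let $L$ be the least power of two with $Ld\ge200N$. Then $L<400N/d$, so $2L^2\le N$. Take $m=\lfloor n/L\rfloor$. As $m\ge L$, we have $L\le\lambda<L+1$. Also $m/D\le L-100$ and $2m/D\ge L+199$, so~\eqref{eq:range} holds. By~\eqref{eq:general}, $\delta(n)=O(L)=O(n/d)$.

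If $d<600\sqrt N$, we must show that $\delta(n)=O(\sqrt n)$, and we may assume that $n$ is large. When $n=N+d$, we have $U(n)=kn/2+nd/(2N)$, and~\eqref{eq:knodel} gives $\delta(n)\le d+k/2$. When $n=2N-d$, choose $L$ so that $D\in\{4,8\}$, and take $m=\lfloor n/L\rfloor-80D$. Then $m/D\le L-80$ and $\lambda\ge L$. Moreover $m=LD-O(1)$, so $\lambda=L+O(1)$ and $2m/D=2L-O(1)$. Thus~\eqref{eq:range} holds, and~\eqref{eq:general} gives $\delta(n)=O(L)=O(\sqrt n)$.
\end{proof}

It remains to show that both parts of the theorem are sharp. Write $\|z\|_L$ for the distance from $z$ to the nearest multiple of $L$. The idea is that, when $\delta(n)$ is small, almost all entries of $\mu$ are $1$ or $2$, and within a column the entries with the rarer value come in groups of size at least $L$.

\begin{theorem}\label{thm:defect}
Suppose that $n$ is not a power of two. If $L$ is a power of two with $32Ld\le N$, then
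$$\delta(n)\ge\frac{\|n\|_L}{144}.$$
\end{theorem}
\begin{proof}
Take a good sequence with $\gamma(n)$ edges, and use the notation introduced before Lemma~\ref{lem:identity}. Write $\delta=\delta(n)$. Put $\mu_0=2$ if $d=n-N$, and $\mu_0=1$ otherwise, and put $\mu_1=3-\mu_0$. Call a cell $(x,y)$ \emph{common} if $\mu(x,y)=\mu_0$, \emph{rare} if $\mu(x,y)=\mu_1$, and \emph{exceptional} otherwise. Every row and column of $\mu-\mu_0$ has sum $\sigma=2N-\mu_0n$, and $|\sigma|\le2d$.

Let $\rho(x,y)=|\mu(x,y)-\mu_0|$. Each entry of $\mu$ is zero or an integer power of two. It follows that a cell that is not common has $\rho\ge1/2$ and $\mu\le2\rho$. An exceptional cell has $\rho\le3\varphi(\mu)$: indeed $\varphi(1/2)=1/2$, $\varphi(4)=2$, $\varphi(z)\ge1$ for $z\le1/4$, and $\varphi(z)\ge z$ for $z\ge8$.

Let $\eta(x)$ be the sum of $\rho$ over the exceptional cells of row $x$. By Lemma~\ref{lem:identity}, $\sum_x\eta(x)\le12N\delta$. On rare cells, $\mu-\mu_0$ has the constant value $1$ or $-1$. So row $x$ has at most $2d+\eta(x)$ rare cells, and
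$$\sum_y\rho(x,y)\le2d+2\eta(x).$$
Call $x$ \emph{light} if $\eta(x)\le d$, and \emph{heavy} otherwise. In a light row, at most $8d$ cells are not common, and their entries have sum at most $8d$. If $B$ is the set of cells that are exceptional or lie in a heavy row, then
\begin{equation}\label{eq:B}
\sum_{(x,y)\in B}\rho(x,y)\le4\sum_x\eta(x)\le48N\delta.
\end{equation}

Define $j$ by $2^j=\mu_0L$, so $j\le k$. Call a segment $w$ \emph{marked} if $h(x,w)=j$ for some light $x\in S(w)$. For marked $w$ and $i\in\{0,1\}$, put
$$T_i(w)=\{y\in T(w):2N\cdot2^{-j-h(w,y)}=\mu_i\}.$$
Let $x$ be a light vertex with $h(x,w)=j$. By~\eqref{eq:kraft}, the sum of $\mu(x,y)$ over $y\in T(w)$ is $2N/2^j\ge32d$. Common cells contribute at least $24d$ to this sum, so
\begin{equation}\label{eq:T}
|T_0(w)|\ge12d>8d\ge|T_1(w)|.
\end{equation}
If $x'\in S(w)$ and $h(x',w)\ne j$, then none of the cells $(x',y)$ with $y\in T_0(w)$ is common, so $x'$ is heavy. Thus \emph{every} light $x\in S(w)$ has $h(x,w)=j$. It follows that no route passes through two marked segments. Hence the rectangles $S(w)\times T(w)$, for marked $w$, are pairwise disjoint.

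The route of a rare cell has at least $k\ge j$ steps. So the rare cells in light rows are exactly the cells $(x,y)$ for which $x$ is light and $(x,y)\in S(w)\times T_1(w)$ for some marked $w$. By~\eqref{eq:kraft}, the number of light vertices in $S(w)$ is
$$2^j-\sum_{x\in S(w)\text{ heavy}}u(x,w),\qquad\text{where }u(x,w)=2^{j-h(x,w)}.$$
Therefore the number of rare cells of column $y$ in light rows differs from a multiple of $2^j$ by
$$\xi(y)=\sum_{\substack{w\text{ marked}\\y\in T_1(w)}}\ \sum_{x\in S(w)\text{ heavy}}u(x,w).$$

We claim that, for marked $w$ and $x\in S(w)$,
$$u(x,w)\,|T_1(w)|\le2\sum_{y\in T(w)}\rho(x,y).$$
Write $u=u(x,w)$. If $u=1$, then $\rho(x,y)=1$ for all $y\in T_1(w)$. Otherwise $\rho(x,y)=\mu_0|u-1|\ge u/2$ for all $y\in T_0(w)$, and the claim follows from~\eqref{eq:T}. Since the rectangles are disjoint, the claim and~\eqref{eq:B} give $\sum_y\xi(y)\le96N\delta$.

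Every column of $\mu-\mu_0$ has sum $\sigma$, so for every $y$,
$$\|\sigma\|_{2^j}\le\xi(y)+\sum_{x:(x,y)\in B}\rho(x,y).$$
Summing over $y$ gives $n\|\sigma\|_{2^j}\le144N\delta$. Finally, $2^j$ divides $2N$, so $\|\sigma\|_{2^j}=\mu_0\|n\|_L\ge\|n\|_L$. As $n\ge N$, the theorem follows.
\end{proof}

The two theorems locate the divisibility threshold for the exact formula up to a constant factor.

\begin{corollary}
Suppose that $n$ is not a power of two, and let $L_0$ be the largest power of two dividing $n$. If $L_0\ge2^{18}n/d$, then $\gamma(n)=\lfloor U(n)\rfloor$. If $L_0\le n/(128d)$, then $\gamma(n)\le U(n)-L_0/144$.
\end{corollary}
\begin{proof}
In the first case, $d^2\ge L_0d\ge2^{18}N$, because $L_0$ divides $d$. The least power of two $L\ge160N/d$ satisfies $L<320N/d\le L_0$ and $2L^2\le N$, so Theorem~\ref{thm:main}(b) applies. In the second case, apply Theorem~\ref{thm:defect} with $L=2L_0$.
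\end{proof}

They also determine the distribution of the error term up to constant factors.

\begin{corollary}
There is a constant $c_0>0$ such that, for $1\le s\le c_0\sqrt N$, the proportion of integers $n\in[N,2N)$ with $\delta(n)\ge s$ is $\Theta(1/s)$. As $N\to\infty$, the maximum of $\delta(n)$ over this interval is $\Theta(\sqrt N)$, and its mean is $\Theta(\log N)$.
\end{corollary}
\begin{proof}
We have $\delta(N)=0$ by~\eqref{eq:knodel}. So by Theorem~\ref{thm:main}(a), $\delta(n)\ge s$ implies $1\le d=O(N/s)$. Hence the proportion is $O(1/s)$ for every $s\ge1$.

For the lower bound, let $L$ be the power of two with $576s\le L<1152s$. If $c_0$ is small enough, then $N/(32L)$ is a positive multiple of $L$. At least half of the integers $n$ with $N<n\le N+N/(32L)$ then have $\|n\|_L\ge L/4$, and Theorem~\ref{thm:defect} gives $\delta(n)\ge s$ for these. Their proportion is at least $1/(64L)=\Omega(1/s)$.

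The statement about the maximum follows by taking $s=c_0\sqrt N$ and using Theorem~\ref{thm:main}(a). The statement about the mean follows by integrating over $s$.
\end{proof}

\end{document}
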